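\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Hodge theory of real moduli of vector bundles]{Mixed Hodge theory of the real points of moduli schemes of vector bundles on a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sigt}{\widetilde{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
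\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
We show that the moduli stack of semi-stable real or quaternionic vector bundles of fixed topological type on a real algebraic curve has the cohomology of a finite diagram of complex algebraic stacks. Its rational cohomology therefore carries a mixed Hodge structure. We deduce a model for its rational cochain algebra in terms of the cohomology rings of complex moduli stacks of parabolic bundles, and a closed formula for its weight polynomial. Both results hold in every rank, for every real curve and every topological type. For coprime rank and degree, they apply to each connected component of the set of real points of the moduli scheme. As an application, we show that in even rank at least four the total rational Betti number can exceed the dimension of the tautological ring by a factor exponential in the genus.
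\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $g$ with an anti-holomorphic involution $\sigma$. The components of $M^\sigma$ are called real circles. Let $E$ be a Hermitian vector bundle of rank $r$ and degree $d$ on $M$, and $\sigt$ an antilinear isometry of $E$ covering $\sigma$, with $\sigt^2=\eps=\pm1$. The bundle is called real if $\eps=1$ and quaternionic if $\eps=-1$. We write $\mathcal{A}_{\min}$ for the space of $\sigt$-invariant unitary connections of constant central curvature, $\mathcal{G}$ for the group of unitary gauge transformations commuting with $\sigt$, and
$$\mathcal{L}=\mathcal{A}_{\min}/\mathcal{G},\qquad \fL=(\mathcal{A}_{\min})_{h\mathcal{G}}$$
for the quotient and the homotopy quotient. Schaffhauser (\cite{S1}) identified $\mathcal{L}$ with the moduli space of semi-stable real or quaternionic bundles of the given topological type. Building on \cite{BHH}, he showed that, for $g\geq2$ and $r,d$ coprime, the spaces $\mathcal{L}$ are the connected components of the set of real points of the moduli scheme. In the coprime case all stabilisers equal $\{\pm1\}$, so $\mathcal{L}$ and $\fL$ have the same rational cohomology. We work with $\fL$, and make no assumption on $g$, $r$ or $d$.

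The mod $2$ Betti numbers of $\fL$ were computed by Liu and Schaffhauser (\cite{LS}) and by Baird (\cite{B1}), using the method of Atiyah and Bott (\cite{AB}). Over $\Q$, the Harder--Narasimhan stratification need not be perfect, and its normal bundles need not be orientable. Baird determined the rational cohomology ring for most types in rank two (\cite{B2}). In higher rank, for fixed determinant, he found the Betti numbers in degrees less than $g(r-1)-1$ (\cite{B3}). The other classical approach to the complex moduli spaces, that of Harder and Narasimhan (\cite{HN}), rests on the theory of weights, which a set of real points does not usually possess. The purpose of this paper is to supply such a theory for $\fL$.

We first recall how a real curve is cut in half (see \cite{BHH}). There are disjoint invariant circles $\gamma_1,\dots,\gamma_m$, among which are all the real circles, such that $\sigma$ acts antipodally on the remaining ones and exchanges the two components of the complement. The closure $\Sigma$ of one component is an oriented surface of genus $h$, with $g=2h+m-1$. We attach to each circle a \emph{parity} $\nu_j=(\nu_j^0,\nu_j^1)\in\{0,1\}^2$, which is the reduction mod $2$ of
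\begin{itemize}
\item $(r-w_j,w_j)$, if $E$ is real and $\gamma_j$ is a real circle, where $w_j$ is the first Stiefel--Whitney class of $E^{\sigt}|_{\gamma_j}$;
\item $(r,0)$, if $E$ is real and $\gamma_j$ is not a real circle;
\item $(0,r)$, if $E$ is quaternionic.
\end{itemize}
By the topological classification of \cite{BHH}, $d\equiv\sum_j\nu_j^1\pmod 2$. When $r$ is even, we call $\gamma_j$ \emph{odd} if $\nu_j=(1,1)$.

Let $C$ be a smooth complex projective curve obtained by closing $\Sigma$ with $m$ discs, with centres $p_1,\dots,p_m$. Below we define a product of simplices $\Delta$, subdivided into finitely many open convex cells $c$. Each cell determines a complex algebraic stack $\cP_c$ of semi-stable parabolic bundles on $(C,p_1,\dots,p_m)$, of rank $r$ and parabolic degree $d/2$. It also determines a product of unitary groups $K_c$, a map $\cP_c\to BK_c$, and a subgroup $H_c\subset K_c$ which is a product of unitary, orthogonal and symplectic groups. Using the reduced bar complex, we set
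$$A_c=H^*(\cP_c;\Q)\otimes^{\mathbb{L}}_{H^*(BK_c;\Q)}H^*(BH_c;\Q).$$
This has a bar degree, which is non-positive, and an internal degree. There are restriction maps $A_c\to A_{c'}$ whenever $c\subset\overline{c'}$.

\begin{theorem}\label{model}
\begin{enumerate}
\item There is a finite diagram of smooth complex algebraic stacks of finite type whose homotopy colimit is joined to $\fL$ by maps inducing isomorphisms in integral cohomology. It endows the ring $H^*(\fL;\Q)$ with a mixed Hodge structure.
\item The rational cochain algebra of $\fL$ is quasi-isomorphic, as a commutative differential graded algebra, to $\holim_cA_c$, and the weight is the internal degree. In particular,
$$\Gr^W_wH^i(\fL;\Q)\simeq H^{i-w}(\mathcal{K}_w),$$
where $\mathcal{K}_w$ is the part of internal degree $w$ of the cellular cochain complex $\bigoplus_cA_c[-\dim c]$. Each $\mathcal{K}_w$ is finite-dimensional.
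\end{enumerate}
\end{theorem}

\noindent Thus all rational Betti numbers, cup products and Massey products of $\fL$ are determined by cohomology rings of complex moduli stacks and the restriction maps between them. The Hodge structure depends on the cut and on $C$. Our second result evaluates the weight series
$$W(t)=\sum_{i,w}(-1)^{i-w}\dim\Gr^W_wH^i(\fL;\Q)\,t^w,$$
which is a polynomial when $r$ and $d$ are coprime. Throughout, $q=t^2$, $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and
$$(q)_n=(q;q)_n,\qquad \pi_n=(q;q^2)_n,\qquad Z_n=\frac{\prod_{i=1}^n(1+t^{2i-1})^{2h}}{(q)_n(q)_{n-1}}.$$
Let $\br=(r_1,\dots,r_s)$ be a composition of $r$ into positive parts, and $\eta\in\{\pm1\}^s$. Put $y_i=\eta_i\eta_{i+1}t^{r_i+r_{i+1}}$ and
$$D(\br,\eta)=\eta_s^d\,t^{-d(r-r_s)}\prod_{i=1}^{s-1}\frac{y_i^{\,\lfloor d(r_1+\dots+r_i)/r\rfloor+1}}{1-y_i}.$$
For each parity $\nu$, define $F_\nu=F_\nu(\br,\eta)$ to be zero unless the stated condition holds:
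\begin{itemize}
\item if all $r_i$ are even, $F_{00}=\prod_i\pi_{r_i/2}^2$;
\item if all $r_i$ are odd, $F_{10}=(-t)^{(1-s)/2}\prod_i\pi_{(r_i-1)/2}\,\pi_{(r_i+1)/2}$ and $F_{01}=\eta_1\cdots\eta_sF_{10}$;
\item if $s_1$ of the $r_i$ equal $1$ and the others are even,
$$F_{11}=\tfrac12(-t)^{1-s+s_1/2}\Big(\prod_i\psi_{r_i}(\eta_i)-\prod_i\psi_{r_i}(-\eta_i)\Big),$$
where $\psi_1(\eta)=(1-q)(1+\eta)$ and $\psi_{2n}(\eta)=\pi_{n-1}\pi_n\big(t^{2n-1}(1-q)+\eta(1-q^{2n})\big)$.
\end{itemize}

\begin{theorem}\label{formula}
For every real curve and every topological type of real or quaternionic bundle,
$$W(t)=\sum_{\br}\frac{(-1)^{s-1}}{2^s}\;t^{(g-1)\sum_{i<i'}r_ir_{i'}}\prod_{i=1}^sZ_{r_i}\sum_{\eta\in\{\pm1\}^s}D(\br,\eta)\prod_{j=1}^mF_{\nu_j}(\br,\eta).$$
\end{theorem}

\noindent This is a real counterpart of Zagier's formula (\cite{Za}). For example, if $r=2$, $d$ is odd and there are $b<m$ odd circles, it gives
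$$W(t)=(1+t)^{2h}(1+t^3)^{2h}(1-q)^{2m-b-2}(1-q^2)^{b-1},$$
as expected from the exterior algebra on $2g-1$ generators found in \cite{B2}.

\begin{corollary}\label{cor}
Let $r=2n$ be even, and let $b$ be the number of odd circles.
\begin{enumerate}
\item If the odd circles do not disconnect $M$, the rational cochain algebra of $\fL$ depends, up to quasi-isomorphism, only on $g$, $r$, $d$ and $b$.
\item Fix $n\geq2$ and $d$ prime to $r$. For odd $g$, take a curve with $g+1$ real circles and a real bundle with $b=g$. Then
$$\liminf_{g\to\infty}\big(\dim H^*(\mathcal{L};\Q)\big)^{1/g}\geq 6^n/2>4^n.$$
The subalgebra generated by the K\"unneth components of the Chern classes of the universal bundle has dimension at most $4^{ng}$ times a polynomial in $g$.
\end{enumerate}
\end{corollary}

\noindent We do not obtain a closed formula for the individual Betti numbers. They are given by the complexes $\mathcal{K}_w$, and Theorem \ref{formula} evaluates only the Euler characteristics of these complexes.

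The idea of trading a real structure for a complex symmetric subgroup of a loop group appears in the work of Chen and Nadler on the projective line (\cite{CN}). Theorem \ref{model} can be seen as a form of it in any genus which respects semi-stability. Cutting the curve to study its real gauge group goes back to \cite{BHH,B1}, and cross-sections over an alcove are used for complex moduli spaces in \cite{HJS}. The passage from purity to formality follows Cirici and Horel (\cite{CH}).

\section{Real and quaternionic bundles on a cut curve}

\subsection{Local systems with boundary conditions}

We identify $\gamma_j$ with the boundary $|z|=1$ of the $j$-th disc of $C$, in such a way that $\sigma$ acts on it by $\iota(z)=z$ or $\iota(z)=-z$. Fix an interior point $p_0$ of $\Sigma$, and put $K=\mathrm{U}(r)$.

Let $\cZ$ be the compact space of isomorphism classes of rank $r$ unitary local systems on $\Sigma\setminus\{p_0\}$, with holonomy $e^{\pi id/r}$ around $p_0$, framed at the point $1$ of each $\gamma_j$. The group $K^m$ acts on $\cZ$, and the boundary holonomies define an equivariant map $\cZ\to K^m$. Let $Y_j$ be the space of pairs $(u,J)$ in which $u\in K$ satisfies $\dim\ker(u+1)\equiv\nu_j^1\pmod2$, and $J$ is an antiunitary operator commuting with $u$, with
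$$J^2=\eps\ \text{ if $\gamma_j$ is a real circle},\qquad J^2=\eps u\ \text{ otherwise}.$$
Let $\cR$ be the fibre product of $\cZ$ and $Y=\prod_jY_j$ over $K^m$. The following is a form of the holonomy description of real bundles (\cite{BHH,S2}).

\begin{lemma}\label{hol}
There is a homotopy equivalence $\fL\simeq\cR_{hK^m}$.
\end{lemma}

\begin{proof}
Let $\mathrm{vol}$ be the area form of $M$, of total area $1$. Choose a real $1$-form $a$ on $M\setminus\{p_0,\sigma p_0\}$ with $da=\mathrm{vol}$ and $\sigma^*a=-a$, which near each puncture is a smooth form plus a multiple of the angular form. Its limiting period at each puncture is $-1/2$. Adding $2\pi i\frac dra$ turns a connection in $\mathcal{A}_{\min}$ into an invariant flat connection with holonomy $e^{\pi id/r}$ around the punctures. The process is reversible, and it does not change the holonomy along the real circles.

An invariant flat bundle is the same as its restriction to $\Sigma$ together with a flat lift of $\sigma$, of square $\eps$, over each $\gamma_j$. Such a lift is determined by an operator $J$ as above. On a real circle, $J$ is the lift at the point $1$. On the other circles, it is the lift followed by parallel transport along a half circle. The parity condition is automatic, except for a real bundle on a real circle, where it prescribes $w_j$. Since $\eps$, $r$, $d$ and the $w_j$ determine $(E,\sigt)$ (\cite{BHH}), the space $\cR$ is the quotient of $\mathcal{A}_{\min}\times\{\text{unitary frames at the $m$ base points}\}$ by the free action of $\mathcal{G}$.
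\end{proof}

\subsection{Normal forms}

In this subsection we fix $j$ and omit it from the notation. Write $r=2n+\nu^0+\nu^1$, and set
$$\Delta_j=\{0\leq\theta_1\leq\dots\leq\theta_n\leq1/2\}.$$
Label an orthonormal basis of $\C^r$ by $e_1^\pm,\dots,e_n^\pm$, together with $f_0$ if $\nu^0=1$ and $f_1$ if $\nu^1=1$. For $\theta\in\Delta_j$, give these vectors the weights $\pm\theta_i$, $0$ and $1/2$, and let $\Lambda_\theta$ be the diagonal matrix of weights. Giving $z$ weight $1$ defines a grading $\C[z^{\pm1}]^r=\bigoplus_{\alpha\in\R}V_\alpha$ and a decreasing filtration of $\C((z))^r$.

Define a form $\beta$ on $\C((z))^r$, linear in the first variable and $\iota$-linear in the second, whose only non-zero values on the basis are
$$\beta(e_i^+,e_i^-)=1,\quad\beta(e_i^-,e_i^+)=\eps,\quad\beta(f_0,f_0)=1,\quad\beta(f_1,f_1)=z.$$
It is homogeneous for each of the gradings. The list of parities shows that $\beta(v',v)(z)=\eps\beta(v,v')(\iota z)$. On $|z|=1$ the matrix of $\beta$ is unitary, so $\beta$ and the metric define an antiunitary lift of $\iota$ of square $\eps$. This lift is flat for the unitary connection
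$$\nabla_\theta=d+\Lambda_\theta\,dz/z.$$
We obtain a point $y_\theta\in Y_j$.

Let $P_\theta\subset\GL_r(\C((z)))$ be the stabiliser of the filtration. Then $P_\theta=U_\theta\rtimes L_\theta$, where the pro-unipotent group $U_\theta$ acts trivially on the associated graded space, and $L_\theta$ preserves the grading. Let $G_\theta\subset L_\theta$ be the subgroup preserving $\beta$. Explicitly,
$$L_\theta=\prod_{-1/2<\alpha\leq1/2}\GL(V_\alpha),\qquad G_\theta=G(V_0)\times G(V_{1/2})\times\prod_{0<\alpha<1/2}\GL(V_\alpha),$$
where each $G(\cdot)$ is an orthogonal or a symplectic group. The loops in $L_\theta$ and $G_\theta$ which are unitary on $|z|=1$ form maximal compact subgroups $K_\theta$ and $H_\theta$. They are the unitary automorphism groups of $\nabla_\theta$ and of $(\nabla_\theta,\beta)$.

These groups depend only on the open face containing $\theta$. If $\theta$ lies in the closure of the face of $\theta'$, then
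\begin{equation}\label{incl}
U_\theta\subset U_{\theta'}\subset P_{\theta'}\subset P_\theta,\qquad L_{\theta'}\subset L_\theta,\qquad G_{\theta'}\subset G_\theta.
\end{equation}

\begin{lemma}\label{normal}
The map $\theta\mapsto y_\theta$ induces a homeomorphism $\Delta_j\simeq Y_j/K$. Evaluation at $z=1$ identifies $H_\theta$ with the stabiliser of $y_\theta$.
\end{lemma}

\begin{proof}
Let $(u,J)\in Y_j$. The operator $J$ exchanges the eigenspaces of $u$ for conjugate eigenvalues. On the eigenspaces for $\pm1$, it is a real or a quaternionic structure, as prescribed by the equation for $J^2$. So $(u,J)$ is determined up to conjugacy by the spectrum of $u$, and this is the spectrum of $e^{-2\pi i\Lambda_\theta}$ for exactly one $\theta$. The second assertion holds because a flat automorphism is determined by its value at $1$.
\end{proof}

From now on $\theta$ denotes a point of $\Delta=\prod_j\Delta_j$, and the groups above denote the corresponding products over $j$. Let $R_\theta\subset\cZ$ be the subspace where the boundary holonomies are those of $\nabla_\theta$. By Lemmas \ref{hol} and \ref{normal}, we may regard $\fL$ as a space with a map $f:\fL\to\Delta$, whose fibre over $\theta$ is $(R_\theta)_{hH_\theta}$.

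\section{The algebraic model}

\subsection{Parabolic bundles}

Let $\cB$ be the scheme, of infinite type, of vector bundles on $C$ of rank $r$ and degree $(d-\sum_j\nu_j^1)/2$, trivialised on the formal discs at $p_1,\dots,p_m$. The group $P_\theta$ acts on $\cB$ by regluing. The quotient is the stack of parabolic bundles with weights $\Lambda_\theta$ and parabolic degree $d/2$.

The parabolic degree of a sub-bundle of rank $r'$ is an affine function of $\theta\in\Delta$. It is an integer plus a sum of $r'$ of the diagonal entries of $\Lambda_\theta$ at each point. We subdivide $\Delta$ by its faces and by the finitely many hyperplanes on which such a function equals $r'd/2r$. We write $c\leq c'$ if the cell $c$ lies in the closure of $c'$, and $\St(c)$ for the open set $\bigcup_{c'\geq c}c'$. The groups above, and the semi-stable locus $\cB_c\subset\cB$, depend only on the cell $c$ containing $\theta$. By continuity of the parabolic degree,
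\begin{equation}\label{ss}
\cB_{c'}\subset\cB_c\quad\text{if }c\leq c'.
\end{equation}
We put $\cP_c=[\cB_c/P_c]$. This is a smooth stack of finite type, with a map to $BL_c\simeq BK_c$. We use the following known results.

\begin{enumerate}
\item[(P1)] (\cite{MS,Bi}.) The stack $\cP_c$ is a GIT quotient stack with a projective moduli space, whose points are the poly-stable bundles. These correspond bijectively to unitary local systems with the prescribed local holonomies. The unitary automorphism group of the local system is a maximal compact subgroup of the automorphism group of the parabolic bundle.
\item[(P2)] (\cite{AB,Ni,BR}.) The Harder--Narasimhan stratification of the stack of parabolic bundles is perfect. The ring $H^*(\cP_c;\Q)$ is generated by the K\"unneth components of the Chern classes of the universal bundle and of its graded pieces at the $p_j$.
\end{enumerate}

\noindent The generators in (P2) have weight equal to their degree, so $H^i(\cP_c;\Q)$ is pure of weight $i$.

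\subsection{The comparison theorem}

Let $\cI$ be the poset of pairs $(c,c')$ with $c\leq c'$, with an arrow $(c,c')\to(c_1,c_1')$ when $c\leq c_1\leq c_1'\leq c'$. Define
$$Q_{c,c'}=U_c\,(G_c\cap P_{c'})\subset P_{c'},\qquad\cX_{c,c'}=[\cB_{c'}/Q_{c,c'}].$$
The stacks $\cX_{c,c'}$ are smooth and of finite type. A point of $\cX_{c,c}$ is a semi-stable parabolic bundle with non-degenerate pairings between its graded pieces of opposite weights mod $\Z$.

Along an arrow of $\cI$ we have $Q_{c,c'}\subset Q_{c_1,c_1'}$. Indeed, $U_c\subset U_{c_1}$ by \eqref{incl}. An element of $G_c\cap P_{c'}$ lies in $P_{c_1}$ and preserves $\beta$. As $\beta$ is homogeneous, its component in $L_{c_1}$ also preserves $\beta$, and that component lies in $P_{c'}\subset P_{c_1'}$ because $U_{c_1}\subset P_{c'}$. With \eqref{ss}, this shows that the $\cX_{c,c'}$ form a diagram indexed by $\cI$. In particular,
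\begin{equation}\label{levi}
G_{c'}\subset Q_{c,c'}\subset Q_{c',c'}=U_{c'}\rtimes G_{c'}.
\end{equation}
So $\cX_{c,c'}\to\cX_{c',c'}$ is a bundle of affine spaces, and hence a homotopy equivalence.

We now map local systems to this diagram. Let
$$\Omega_c=\{k\cdot\nabla_\theta\ :\ k\in H_c,\ \theta\in\St(c)\},$$
where $k$ acts as a gauge transformation. An element of $\Omega_c$ consists of a holomorphic connection on the trivial bundle over each punctured disc, which on the boundary circle is unitary and preserves $\beta$. It therefore determines a point of $Y$. Let $S_c$ be the fibre product of $\cZ$ and $\Omega_c$ over $K^m$. We get a map $S_c\to\cR$ which is equivariant for the evaluation map $H_c\to K^m$. For $c\leq c'$ we have $S_{c'}\subset S_c$.

Given a point of $S_c$, glue the local system on $\Sigma\setminus\{p_0\}$ to the connections on the punctured discs. Extend the resulting holomorphic bundle across $p_1,\dots,p_m$ by means of the given trivialisations, and across $p_0$ so that the connection is logarithmic with scalar residue $-d/2r$. On $R_\theta$, this is the construction of Mehta and Seshadri. By the residue theorem and (P1), it gives a $K_\theta$-equivariant map from $R_\theta$ to the $\theta$-semi-stable locus of $\cB$. The construction is $H_c$-equivariant, and every point of $S_c$ is an $H_c$-translate of a point of some $R_\theta$ with $\theta\in\St(c)$. Hence, by \eqref{ss}, it defines continuous equivariant maps $S_c\to\cB_c$, compatible with the inclusions $S_{c'}\subset S_c$. We obtain maps of $\cI$-diagrams
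\begin{equation}\label{zigzag}
f^{-1}(\St(c'))\longleftarrow(S_{c'})_{hH_{c'}}\longrightarrow\cX_{c,c'}.
\end{equation}

\begin{lemma}\label{fibre}
For $\theta\in c$, the map $(R_\theta)_{hH_c}\to\cX_{c,c}$ induces an isomorphism in integral cohomology.
\end{lemma}

\begin{proof}
We first consider $(R_\theta)_{hK_c}\to\cP_c$. Let $N$ be the moduli space of $\cP_c$. By (P1) and compactness, $R_\theta/K_c\to N$ is a homeomorphism. We compare the derived direct images of $\Z$ on $N$.

For the source, the stalk at a point is the cohomology of the classifying space of the compact stabiliser. For the target, Luna's slice theorem identifies $\cP_c\to N$, near that point, with $[T/\Gamma]\to T/\!/\Gamma$ near the origin. Here $\Gamma$ is the automorphism group of the poly-stable bundle and $T$ is a representation of $\Gamma$. The origin has a basis of neighbourhoods whose preimages are star-shaped, so the stalk is $H^*(B\Gamma;\Z)$. By (P1), the map on stalks is an isomorphism.

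The map in the statement lies over the one just studied. On fibres it is the homotopy equivalence $K_c/H_c\to L_c/G_c$. Since $K_c$ and $L_c$ are connected, the Serre spectral sequences have constant coefficients, and comparing them proves the lemma.
\end{proof}

\begin{theorem}\label{comparison}
Both maps in \eqref{zigzag} induce isomorphisms in integral cohomology. Moreover, the homotopy colimit over $\cI$ of the left-hand terms is $\fL$.
\end{theorem}

\begin{proof}
By Lemma \ref{normal}, $\Omega_{c'}$ maps properly to $\St(c')$, with fibre $H_{c'}/H_\theta$ over $\theta$. So the left-hand map in \eqref{zigzag} lies over $\St(c')$, and over each $\theta$ it is an equivalence between two models of $(R_\theta)_{hH_\theta}$. Both spaces are homotopy quotients, by compact groups, of spaces proper over $\St(c')$. Proper base change shows that the map is a cohomology isomorphism.

We therefore have maps
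$$H^i(\cX_{c,c'};\Z)\longrightarrow H^i(f^{-1}(\St(c'));\Z)\longrightarrow(R^if_*\Z)_\theta\qquad(\theta\in c').$$
By Lemma \ref{fibre} and \eqref{levi}, the composite is an isomorphism for every $\theta\in c'$. Hence the sheaves $R^if_*\Z$ are constant on each cell. Such a sheaf has no higher cohomology on $\St(c')$, and its sections there are its stalk at $\theta$. So the second map is an isomorphism, and then so is the first.

Finally, a point of $\fL$ above the cell $c_0$ belongs to $f^{-1}(\St(c'))$ exactly when $c'\leq c_0$. The pairs $(c,c')$ with this property form a poset whose nerve is a subdivision of the closed cell $\overline{c_0}$, and so is contractible. This gives the last assertion.
\end{proof}

\subsection{Weights}

We use Deligne's theory (\cite{De}) in the following form. The rational cochain algebra of a complex algebraic stack of finite type lifts, functorially, to a commutative algebra in the derived $\infty$-category of ind-mixed Hodge structures (\cite{CH} for schemes, \cite{Tu} for stacks). Moreover, the forgetful functor from mixed Hodge structures to $\Q$-vector spaces is isomorphic to $\bigoplus_w\Gr^W_w$ as a tensor functor (\cite[\S4]{CH}).

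\begin{proof}[Proof of Theorem \ref{model}]
By Theorem \ref{comparison}, the cochain algebra of $\fL$ is the homotopy limit of those of the $\cX_{c,c'}$. This proves (1).

Put $\bar P_{c,c'}=P_{c'}/U_c$ and $\bar Q_{c,c'}=Q_{c,c'}/U_c$. These are linear algebraic groups with maximal compact subgroups $K_{c'}$ and $H_{c'}$. Functorially in $\cI$, the stack $\cX_{c,c'}$ is the fibre product of
\begin{equation}\label{cospan}
\cP_{c'}\longrightarrow B\bar P_{c,c'}\longleftarrow B\bar Q_{c,c'}.
\end{equation}
The middle term is simply connected. By the Eilenberg--Moore theorem, the cochain algebra of $\cX_{c,c'}$ is the derived tensor product of the three cochain algebras. This remains true with Hodge structures, since it can be checked after forgetting them.

Now apply $\bigoplus_w\Gr^W_w$, which commutes with tensor products, colimits and finite limits. The three stacks in \eqref{cospan} have pure cohomology, so their cochain algebras become graded complexes whose part of weight $w$ has cohomology only in degree $w$. Such complexes form a monoidal subcategory which is equivalent, by taking cohomology, to the ordinary category of graded vector spaces. The whole $\cI$-diagram of triples of algebras is therefore equivalent to the diagram of their cohomology rings.

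It follows that the cochain algebra of $\fL$ is the homotopy limit of $(c,c')\mapsto A_{c'}$, the weight being the internal degree. As in the last step of the proof of Theorem \ref{comparison}, this is the homotopy limit of $A_c$ over the poset of cells, which is computed by the cellular cochain complex. In internal degree $w$, the reduced bar complex has length at most $w/2$, so $\mathcal{K}_w$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} (1)]
The cells, the stacks $\cP_c$ and the groups $K_c$ depend only on $C$, $r$, $d$ and the parities. The map $H^*(BK_c;\Q)\to H^*(BH_c;\Q)$ is surjective. Its kernel is unchanged when an orthogonal factor of even size is replaced by a symplectic one, since in both cases the odd Chern classes are killed. So the model of Theorem \ref{model} depends on the boundary conditions only through the parities.

For even $r$, every circle which is not odd has parity $(0,0)$, and by hypothesis there is at least one such circle. Reglue all of these circles antipodally, and take a real bundle of degree $d$ which is odd on the $b$ remaining ones. The model does not change. The new curve has genus $g$, has $b$ real circles, and is not disconnected by them. By Klein's classification, this determines it up to equivariant homeomorphism. By Lemma \ref{hol}, it therefore determines the homotopy type of $\fL$.
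\end{proof}

\section{The weight polynomial}

\subsection{A sum over the faces of $\Delta$}

Write $P_t$ for the Poincar\'e series. Taking Euler characteristics in Theorem \ref{model} gives
\begin{equation}\label{cells}
W(t)=\sum_c(-1)^{\dim c}\,P_t(\cP_c)\,\frac{P_t(BH_c)}{P_t(BK_c)}.
\end{equation}
A factor $\mathrm{U}(n)$ contributes $1/(q)_n$ to the series of the classifying space. An orthogonal or symplectic factor acting on $\C^n$ contributes
$$\mu(n)=1/(q^2;q^2)_{\lfloor n/2\rfloor}.$$

We take parabolic weights in $(-1/2,1/2]$. The type $\tau$ of a parabolic bundle consists of its rank $\rho$, the degree $e$ of the underlying bundle, and the multiplicity $m_{j,\alpha}$ of each weight $\alpha$ at $p_j$. The stack of all bundles of type $\tau$ has Poincar\'e series
$$P_\tau=Z_\rho\prod_j\frac{(q)_\rho}{\prod_\alpha(q)_{m_{j,\alpha}}}.$$
For $\ba,\bb\in\R^s$, put $|\ba|=\sum_i a_i$, $\langle\ba,\bb\rangle=\sum_{i<i'}a_ib_{i'}$ and $\omega(\ba,\bb)=\langle\ba,\bb\rangle-\langle\bb,\ba\rangle$. For a composition $\br$ of $r$, let
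$$\cC=\Big\{\delta\in\R^s:\ |\delta|=\frac d2,\quad\delta_1+\dots+\delta_i>\frac{d}{2r}(r_1+\dots+r_i)\text{ for }i<s\Big\}.$$
The solution of the Harder--Narasimhan recursion (\cite{Ni,Ho}; see \cite{Re,Mo} for the inversion in this form) is
\begin{equation}\label{inversion}
P_t(\cP_c)=\sum(-1)^{s-1}q^{(h-1)\langle\br,\br\rangle+\omega(\be,\br)+\mathrm{inv}}\prod_{i=1}^sP_{\tau_i}.
\end{equation}
The sum is over the decompositions of the type into ordered summands $\tau_1,\dots,\tau_s$, of ranks $\br$ and degrees $\be$, whose vector of parabolic degrees lies in $\cC$. The number $\mathrm{inv}$ counts the pairs of weights $\alpha>\alpha'$ at a common point with $\alpha$ in $\tau_i$, $\alpha'$ in $\tau_{i'}$ and $i<i'$. All the sums over $\be$ below converge $t$-adically, because
\begin{equation}\label{omega}
\omega(\delta,\br)=\sum_{i<s}(r_i+r_{i+1})(\delta_1+\dots+\delta_i)-|\delta|(r-r_s).
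\end{equation}

Fix $\br$. Consider series in variables $x_1,\dots,x_s$ with $x_ix_{i'}=qx_{i'}x_i$ for $i<i'$. Put $x^\ba=x_s^{a_s}\cdots x_1^{a_1}$ and $X=x_1+\dots+x_s$. Then
$$x^\ba x^\bb=q^{\langle\ba,\bb\rangle}x^{\ba+\bb},\qquad X^n=\sum_{|\ba|=n}X_\ba,\quad\text{where }X_\ba=\frac{(q)_{|\ba|}}{\prod_i(q)_{a_i}}\,x^\ba.$$

On an open face of $\Delta_j$ of dimension $\ell$, the weights in $(0,1/2)$ take distinct values $\alpha_1<\dots<\alpha_\ell$. Such a face, together with a distribution of its weights among the $s$ summands, is recorded by a \emph{word}
$$\sw=(\bn^1,\ba_\ell,\dots,\ba_1,\bn^0,\bb_1,\dots,\bb_\ell).$$
Its letters are the vectors in $\N^s$ of multiplicities of the weights $1/2$, $\alpha_k$, $0$ and $-\alpha_k$. They sum to $\br$, and satisfy $|\ba_k|=|\bb_k|>0$, $|\bn^0|\equiv\nu_j^0$ and $|\bn^1|\equiv\nu_j^1\pmod2$. We attach to $\sw$ the polytope
$$\Pi_\sw=\Big\{\tfrac12\bn^1+\sum_k\alpha_k(\ba_k-\bb_k)\ :\ 0\leq\alpha_1\leq\dots\leq\alpha_\ell\leq\tfrac12\Big\}$$
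and the coefficient $\wt(\sw)$ defined by
$$\wt(\sw)\,x^\br=(-1)^\ell\,\frac{\mu(|\bn^1|)\,\mu(|\bn^0|)\prod_i(q)_{r_i}}{\prod_k(q)_{|\ba_k|}}\;X_{\bn^1}X_{\ba_\ell}\cdots X_{\ba_1}X_{\bn^0}X_{\bb_1}\cdots X_{\bb_\ell}.$$
The letters are in decreasing order of weight, so the commutation relations produce exactly the factor $q^{\mathrm{inv}}$. For a polytope $\Pi$, put
$$\cN(\Pi)=\sum_{\be\in\Z^s,\ (\be+\Pi)\cap\cC\neq\emptyset}q^{\omega(\be,\br)}.$$

Substitute \eqref{inversion} in \eqref{cells}, and fix $\be$ and a word at each point. The condition on the parabolic degrees cuts out an open convex subset of the corresponding open face of $\Delta$, and this subset is a union of cells. If it is non-empty, the signs $(-1)^{\dim c}$ of these cells add up to the sign of the face. Hence
\begin{equation}\label{faces}
W(t)=\sum_\br(-1)^{s-1}q^{(h-1)\langle\br,\br\rangle}\prod_iZ_{r_i}\sum_{\sw_1,\dots,\sw_m}\prod_j\wt(\sw_j)\ \cN\Big(\sum_j\Pi_{\sw_j}\Big).
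\end{equation}

We shall replace these polytopes by points, using a standard argument on convex chains (compare \cite{PK}). We regard $\xi\in\R^s$ as a linear form, and call it dominant if $\xi_1>\dots>\xi_s$.

\begin{lemma}\label{support}
Let $\Pi_a$ be finitely many polytopes, on each of which $|\delta|$ is constant. If $\sum_a\lambda_a\exp(\max_{\Pi_a}\xi)=0$ for every dominant $\xi$, then $\sum_a\lambda_a\cN(\Pi_a)=0$.
\end{lemma}

\begin{proof}
By continuity, the hypothesis holds for all weakly decreasing $\xi$. We may rescale $\xi$ and add a constant to its entries. By linear independence of exponentials, for each $\xi$ the sum of the $\lambda_a$ over the polytopes with given values of $|\delta|$ and of $\max\xi$ is zero.

Fix $\be$, and keep only the indices $a$ for which $\be+\Pi_a$ lies in the hyperplane $|\delta|=d/2$. Let $v=d\br/2r$ be the apex of $\cC$, and let $N_a$ be the set of $\xi$ with
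$$1=\xi_1\geq\dots\geq\xi_s=0,\qquad\max_{\be+\Pi_a}\xi\leq\xi(v).$$
This is a compact convex polytope. By the separation theorem, it is empty exactly when $\be+\Pi_a$ meets $\cC$. The function $\sum_a\lambda_a1_{N_a}$ vanishes identically, so taking Euler characteristics gives $\sum_{N_a\neq\emptyset}\lambda_a=0$. Since also $\sum_a\lambda_a=0$, we get $\sum_{N_a=\emptyset}\lambda_a=0$. Now sum over $\be$.
\end{proof}

\subsection{Two identities for $q$-commuting variables}

Let $\sL_y$ and $\sR_y$ denote left and right multiplication by $y$. We work in the completed algebra with basis the symbols $\sL_{x^\ba}\sR_{x^\bb}$. Put
$$e_q(u)=\sum_n\frac{u^n}{(q)_n}=\frac1{(u;q)_\infty},\qquad T_{ik}=\sL_{x_i}\sR_{x_k},\qquad\cE=e_q(\sL_X\sR_X).$$
If $uv=qvu$, then $e_q(u+v)=e_q(v)e_q(u)$. Hence $\cE$ is the product of all the $e_q(T_{ik})$, ordered first by decreasing $i$ and then by increasing $k$. The elements $T_{ik}$ and $T_{i'k'}$ commute if $i<i'$ and $k<k'$. So we may use any order in which $(i,k)$ precedes $(i',k')$ whenever $i\geq i'$ and $k\leq k'$. Ordering by increasing $k-i$ gives
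\begin{equation}\label{factor}
\cE=\cE_-\cE_0\cE_+,
\end{equation}
where the three factors collect the terms with $i>k$, $i=k$ and $i<k$. The transposition $\sL_y\sR_{y'}\mapsto\sL_{y'}\sR_y$ is an anti-automorphism, and it takes $\cE_+$ to $\cE_-$.

Let $\kappa$ be a square root of $-1/t$, and define
$$\mu_0(x)=\frac1{(x^2;q^2)_\infty},\qquad\mu_1(x)=\frac1{(qx^2;q^2)_\infty}+\frac{\kappa x}{(x^2;q^2)_\infty}.$$
For $\nu\in\{0,1\}$ and $n\equiv\nu\pmod2$, the coefficient of $x^n$ in $\mu_\nu$ is $\kappa^\nu\mu(n)$. Put $[\bn]=t^{\langle\bn,\bn\rangle}x^\bn$, so that $[\ba][\bb]=t^{\omega(\ba,\bb)}[\ba+\bb]$. For a series $\varphi=\sum_n\varphi_nx^n$, write
$$\varphi^\otimes=\sum_{\bn\in\N^s}\varphi_{n_1}\cdots\varphi_{n_s}\,[\bn].$$

\begin{lemma}\label{vertex}
For any series $\varphi$, we have $\cE_0^{-1}\varphi^\otimes=\big((x^2;q)_\infty\,\varphi\big)^\otimes$. For $\nu\in\{0,1\}$, we have $\cE_-^{-1}\mu_\nu(X)=\mu_\nu^\otimes$.
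\end{lemma}

\begin{proof}
The operator $T_{ii}$ takes $[\bn]$ to $[\bn']$, where $\bn'$ is obtained by adding $2$ to $n_i$. This proves the first identity.

The second is trivial for $s=1$. For $s=2$, identify $x_2^bx_1^a$ with the commutative monomial $x^ay^b$. Then $\cE_-^{-1}$ is multiplication by $(xy;q)_\infty$, and $X^n$ is the Rogers--Szeg\H{o} polynomial $\Theta_n(x,y)$. These polynomials satisfy
$$\Theta_n(x,y)-\Theta_n(qx,y)=(1-q^n)x\,\Theta_{n-1},\qquad\Theta_{n+1}=(x+y)\Theta_n-(1-q^n)xy\,\Theta_{n-1}.$$
Put $\Phi_0=\sum_n\Theta_{2n}/(q^2;q^2)_n$ and $\Phi_1=\sum_n\Theta_{2n+1}/(q^2;q^2)_n$. The two relations give $\Phi_0(x,y)-\Phi_0(qx,y)=x\Phi_1$ and $(1+xy)\Phi_1=(x+y)\Phi_0$. So $(1+xy)\Phi_0(qx,y)=(1-x^2)\Phi_0(x,y)$, and therefore
$$\Psi(x,y):=(xy;q)_\infty\Phi_0=\frac{(x^2y^2;q^2)_\infty}{(x^2;q^2)_\infty(y^2;q^2)_\infty}=\sum_{n,n'}\frac{q^{2nn'}x^{2n}y^{2n'}}{(q^2;q^2)_n(q^2;q^2)_{n'}},$$
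the last step being the $q$-binomial theorem. This is the identity for $\mu_0$.

The series $\mu_1(X)$ corresponds to $\Phi_0(tx,ty)+\kappa\Phi_1$. Since $(x+y)(1-xy)=x(1-y^2)+y(1-x^2)$, multiplying it by $(xy;q)_\infty$ gives
$$\Psi(tx,ty)+\kappa x\,\Psi(x,qy)+\kappa y\,\Psi(qx,y)-xy\,\Psi(tx,ty).$$
These four terms correspond to the four parities of $(a,b)$. In each of them, the coefficient of $x^ay^b$ is $t^{ab}(\mu_1)_a(\mu_1)_b$, where the last term uses $\kappa^2=-1/t$. This is the identity for $\mu_1$.

For $s>2$, write $X=x_1+X'$. Then $\cE_-=e_q(\sL_{X'}\sR_{x_1})\,\cE_-'$, where $\cE_-'$ involves only $x_2,\dots,x_s$. As $x_1X'=qX'x_1$, the case $s=2$ gives
$$e_q(\sL_{X'}\sR_{x_1})^{-1}\mu_\nu(X)=\sum_{a,b}t^{ab}(\mu_\nu)_a(\mu_\nu)_b\,X'^{\,b}x_1^a.$$
For fixed $a$, consider the map which sends an element $y$ of degree $b$ in $x_2,\dots,x_s$ to $t^{ab}yx_1^a$. It commutes with every $T_{ik}$ with $i,k\geq2$. We conclude by induction on $s$.
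\end{proof}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem \ref{formula}]
Fix $\br$, an index $j$ of parity $(\nu^0,\nu^1)$, and a dominant $\xi$. We first compute
\begin{equation}\label{gen}
\sum_\sw\wt(\sw)\exp\big(\max\nolimits_{\Pi_\sw}\xi\big).
\end{equation}
Give $\sL_{x^\ba}\sR_{x^\bb}$ the \emph{charge} $\xi(\ba-\bb)$. The pair of letters $(\ba_k,\bb_k)$ of a word corresponds to the term $\sL_{X_{\ba_k}}\sR_{X_{\bb_k}}/(q)_{|\ba_k|}$ of $\cE-1$. Let $\chi_k$ be its charge. The sum over all sequences of such pairs, with the sign $(-1)^\ell$ and the $\ell$-th pair written on the left, is $\cE^{-1}$.

The maximum of $\xi$ on $\Pi_\sw$ is $\frac12(\xi(\bn^1)+\chi_{k+1}+\dots+\chi_\ell)$, where $k\in\{0,\dots,\ell\}$ is the largest index which maximises this expression. That index is characterised by
$$\chi_{k+1}+\dots+\chi_{k'}>0\ \text{ for all }k'>k,\qquad\chi_{k'}+\dots+\chi_k\leq0\ \text{ for all }k'\leq k.$$
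Cutting each sequence at $k$ gives a Wiener--Hopf factorisation $\cE^{-1}=\mathcal{U}_+\mathcal{U}_-$. All terms of $\mathcal{U}_+-1$ have positive charge, and all terms of $\mathcal{U}_--1$ have non-positive charge. A factorisation with these properties is unique, so \eqref{factor} gives
$$\mathcal{U}_+=\cE_+^{-1},\qquad\mathcal{U}_-=\cE_0^{-1}\cE_-^{-1}.$$
Neither factor depends on $\xi$. By Lemma \ref{vertex},
$$\mathcal{U}_-\,\mu_{\nu^0}(X)=\Xi,\qquad\text{where }\ \Xi=\big((x^2;q)_\infty\,\mu_{\nu^0}\big)^\otimes.$$
Thus \eqref{gen} is $\kappa^{-\nu^0-\nu^1}\prod_i(q)_{r_i}$ times the coefficient of $x^\br$ in
$$\big(\sL_{\mu_{\nu^1}(X)}\,\cE_+^{-1}\big)\,\Xi,$$
with the following convention. Of the operator in brackets we keep the terms $\sL_{x^\ba}\sR_{x^\bb}$ with $|\ba|+|\bb|\equiv\nu^1\pmod 2$, and we weight each by $\exp(\xi(\ba-\bb)/2)$. The parity condition on $\bn^0$ is then automatic, since $r\equiv\nu^0+\nu^1$.

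The maximum of $\xi$ is additive under Minkowski sums. By Lemma \ref{support}, we may therefore replace the polytopes in \eqref{faces}, for each $j$, by the points $(\ba-\bb)/2$ with the coefficients just found.

Next we move each of these points by the integer vector $\bb$. For $u\in\R^s$ and $y$ of degree $\br-\bb$, we have
$$\cN(u)=q^{\omega(\bb,\br)}\cN(u+\bb),\qquad q^{\omega(\bb,\br)}\,yx^\bb=x^\bb y.$$
So a term $x^\ba\,\Xi\,x^\bb$ placed at $(\ba-\bb)/2$ can be replaced by $x^\bb x^\ba\,\Xi$ placed at $(\ba+\bb)/2$. This has the effect of transposing $\cE_+^{-1}$ and applying it to $\mu_{\nu^1}(X)$. By Lemma \ref{vertex}, the result is
$$\big(\cE_-^{-1}\mu_{\nu^1}(X)\big)\,\Xi=\mu_{\nu^1}^\otimes\,\Xi.$$
Here the term $[\bn]$ of the first factor is placed at $\bn/2$, and is kept only if $|\bn|\equiv\nu^1$.

We have $[\bn][\br-\bn]=t^{\langle\br,\br\rangle+\omega(\bn,\br)}x^\br$. The $m$ factors $t^{\langle\br,\br\rangle}$ combine with $q^{(h-1)\langle\br,\br\rangle}$ to give $t^{(g-1)\langle\br,\br\rangle}$. If $\bn$ now denotes the sum of the $m$ vectors so obtained, then
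$$t^{\omega(\bn,\br)}\cN(\bn/2)=\sum_{\substack{\bd\in2\cC\cap\Z^s\\ \bd\equiv\bn\ (\mathrm{mod}\ 2)}}t^{\omega(\bd,\br)}=2^{-s}\sum_\eta\eta^\bn\sum_{\bd\in2\cC\cap\Z^s}\eta^\bd\,t^{\omega(\bd,\br)}.$$
By \eqref{omega}, the last sum is a product of geometric series in the partial sums of $\bd$, and equals $D(\br,\eta)$. This proves the formula of the theorem, with
$$F_\nu=\frac{\kappa^{-\nu^0-\nu^1}}2\Big(\prod_iB_{r_i}(\eta_i)+(-1)^{\nu^1}\prod_iB_{r_i}(-\eta_i)\Big),$$
where the $B_\rho$ are defined by
$$\sum_\rho B_\rho(\eta)\frac{x^\rho}{(q)_\rho}=(x^2;q)_\infty\,\mu_{\nu^0}(x)\,\mu_{\nu^1}(\eta x).$$

It remains to expand this series. Put $\phi=(qx^2;q^2)_\infty/(x^2;q^2)_\infty$. For $\nu=(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, the series is respectively
$$\phi,\qquad1+\kappa x\phi,\qquad1+\kappa\eta x\phi,\qquad\phi^{-1}+\kappa(1+\eta)x+\kappa^2\eta x^2\phi.$$
By the $q$-binomial theorem,
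$$\phi=\sum_n\frac{\pi_n\,x^{2n}}{(q^2;q^2)_n},\qquad\phi^{-1}=1+\kappa^2\sum_{n\geq1}\frac{t^{2n-1}(1-q)\,\pi_{n-1}\,x^{2n}}{(q^2;q^2)_n}.$$
Also $(q)_{2n}=\pi_n(q^2;q^2)_n$ and $(q)_{2n+1}=\pi_{n+1}(q^2;q^2)_n$. For $\rho>0$, the non-zero values of $B_\rho$ in the four cases are therefore
$$B_{2n}=\pi_n^2;\quad B_{2n+1}=\kappa\pi_n\pi_{n+1};\quad B_{2n+1}=\kappa\eta\pi_n\pi_{n+1};\quad B_1=\kappa\psi_1,\ B_{2n}=\kappa^2\psi_{2n}.$$
With $\kappa^2=-1/t$, these give the factors $F_\nu$ of the introduction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} (2)]
Here $h=0$, there are $g$ circles of parity $(1,1)$, and there is one of parity $(0,0)$. Theorem \ref{formula} takes the form
$$W(t)=\sum_{\br,\eta}\lambda_{\br,\eta}(t)\,\big(t^{\langle\br,\br\rangle}F_{11}(\br,\eta)\big)^g,$$
where $\br$ runs over the compositions with even parts. The $\lambda_{\br,\eta}$ are non-zero rational functions which do not depend on $g$.

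Let $t_0=e^{i\pi/3}$. At $t_0$ we have $q^3=1$, so $\pi_k=0$ for $k\geq2$, and $F_{11}$ vanishes unless $\br=(2,\dots,2)$. Moreover,
$$\psi_2(\eta)=t(1-q)^2\big(1+\eta(t+t^{-1})\big)$$
has modulus $6$ at $t_0$ if $\eta=1$, and vanishes there if $\eta=-1$. So $F_{11}(t_0)\neq0$ only for $\br=(2,\dots,2)$ and $\eta=\pm(1,\dots,1)$, and in that case $|F_{11}(t_0)|=6^n/2$. These two terms of $W$ are equal, because $d$ and $g$ are odd.

Now take $t$ on the unit circle, close to $t_0$, and not a zero or a pole of any $\lambda_{\br,\eta}$. The two terms above dominate the sum as $g\to\infty$, and $|W(t)|\leq\dim H^*(\mathcal{L};\Q)$. Letting $t$ tend to $t_0$ gives the lower bound.

Finally, the Chern classes of the universal bundle on $\fL\times M$ satisfy $(1\times\sigma)^*c_i=(-1)^ic_i$. Both eigenspaces of $\sigma^*$ on $H^1(M;\Q)$ have dimension $g$, so each $c_i$ has at most $g$ independent K\"unneth components of odd degree. The subalgebra in question thus has at most $rg$ odd generators, and at most $2r$ even generators of positive degree. It vanishes in degrees above $r^2(g-1)+1$. Its dimension is therefore at most $2^{rg}=4^{ng}$ times a polynomial in $g$.
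\end{proof}

\begin{thebibliography}{BHH}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[B1]{B1} T.~Baird, \emph{Moduli spaces of vector bundles over a real curve: $\Z/2$-Betti numbers}, Canad. J. Math. \textbf{66} (2014), 961--992.

\bibitem[B2]{B2} T.~Baird, \emph{Cohomology of the moduli space of rank two, odd degree vector bundles over a real curve}, SIGMA \textbf{12} (2016), 072.

\bibitem[B3]{B3} T.~Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.

\bibitem[Bi]{Bi} O.~Biquard, \emph{Fibr\'es paraboliques stables et connexions singuli\`eres plates}, Bull. Soc. Math. France \textbf{119} (1991), 231--257.

\bibitem[BHH]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

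\bibitem[BR]{BR} I.~Biswas and N.~Raghavendra, \emph{Canonical generators of the cohomology of moduli of parabolic bundles on curves}, Math. Ann. \textbf{306} (1996), 1--14.

\bibitem[CN]{CN} T.-H. Chen and D.~Nadler, \emph{Real and symmetric quasi-maps}, arXiv:1805.06564.

\bibitem[CH]{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 1071--1104.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[HN]{HN} G.~Harder and M.~S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. \textbf{212} (1975), 215--248.

\bibitem[Ho]{Ho} Y.~I. Holla, \emph{Poincar\'e polynomial of the moduli spaces of parabolic bundles}, arXiv:math/9902002.

\bibitem[HJS]{HJS} J.~Hurtubise, L.~Jeffrey and R.~Sjamaar, \emph{Group-valued implosion and parabolic structures}, Amer. J. Math. \textbf{128} (2006), 167--214.

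\bibitem[LS]{LS} C.-C.~M. Liu and F.~Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. \textbf{6} (2013), 569--643.

\bibitem[MS]{MS} V.~B. Mehta and C.~S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980), 205--239.

\bibitem[Mo]{Mo} S.~Mozgovoy, \emph{Poincar\'e polynomials of moduli spaces of stable bundles over curves}, arXiv:0711.0634.

\bibitem[Ni]{Ni} N.~Nitsure, \emph{Cohomology of the moduli of parabolic vector bundles}, Proc. Indian Acad. Sci. Math. Sci. \textbf{95} (1986), 61--77.

\bibitem[PK]{PK} A.~V. Pukhlikov and A.~G. Khovanskii, \emph{Finitely additive measures of virtual polytopes}, St. Petersburg Math. J. \textbf{4} (1993), 337--356.

\bibitem[Re]{Re} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

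\bibitem[S1]{S1} F.~Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. \textbf{10} (2012), 503--534.

\bibitem[S2]{S2} F.~Schaffhauser, \emph{On the Narasimhan--Seshadri correspondence for Real and Quaternionic vector bundles}, arXiv:1509.02052.

\bibitem[Tu]{Tu} S.~Tubach, \emph{Mixed Hodge modules on stacks}, arXiv:2407.02256.

\bibitem[Za]{Za} D.~Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 445--462.

\end{thebibliography}

\end{document}
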